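\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\def\zz{\mathbb Z}
\def\hh{\mathbb H}
\def\Ga{\Gamma}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\la{\lambda}
\def\om{\omega}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\Pb{\mathbf P}

\title{Sharp concavity of exit probabilities in planar random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the simple random walk in any simply connected region of the half-plane, started anywhere,
we prove that the exit probabilities raised to the power $-1/2$ form a convex sequence.
The exponent is optimal. In particular, log-concavity can fail, which answers a question of
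Chan, Pak and Panova. We also find the optimal range of slopes in which log-concavity survives,
and show that their inequality is strict.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A random walk which leaves a region through a straight wall remembers the shape of the region,
but planarity limits how much of this shape is visible in the exit distribution.
Chan, Pak and Panova~\cite{CPP} proved that this distribution is \emph{log-concave} when the region lies
between two $x$-monotone paths and the walk starts on the opposite wall. They expected monotonicity
to be necessary, and asked for a counterexample~\cite[\S4.5]{CPP}. In this paper we remove both
assumptions and find the best power concavity that remains.

Let $\hh=\{(x,y)\in\zz^2 : x\ge 1\}$. A \emph{region} is a finite connected set $\Ga\subset\hh$.
It is \emph{simply connected} if it contains every lattice point enclosed by (that is, strictly inside)
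a simple cycle in~$\Ga$. Its \emph{width}~$m$ is the largest $x$-coordinate of its points.
For a nearest neighbor walk $\{X_t\}$ with $X_0=O\in\Ga$, let $T$ be the first time that $X_t\notin\Ga$.
The \emph{exit probabilities} are
$$p(k)\,:=\,\Pb\bigl[X_T=(0,k)\bigr].$$
Call $k$ \emph{admissible} if $(1,k-1)$, $(1,k)$ and $(1,k+1)$ lie in~$\Ga$.
Call the pair $(\Ga,O)$ \emph{monotone} if every column of $\Ga$ is an interval and $O$ lies in column~$m$.
After the reflection $x\mapsto m-x$, this is the setting of~\cite[Thm~1]{CPP}.

\begin{thm}\label{t:main}
Let $\Ga$ be any simply connected region, and let $\{X_t\}$ be the simple random walk started at
any point $O\in\Ga$. Then
\begin{equation}\label{eq:main}
\frac{2}{\sqrt{p(k)}}\;<\;\frac{1}{\sqrt{p(k-1)}}\,+\,\frac{1}{\sqrt{p(k+1)}}
\qquad\text{for all admissible $k$.}
\end{equation}
The exponent is optimal: for every $0<s<\frac12$, the inequality
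$2p(k)^{-s}\le p(k-1)^{-s}+p(k+1)^{-s}$ fails for some such $\Ga$, $O$ and~$k$, even with $O$ in column~$m$.
\end{thm}

Convexity of $p^{-s}$ becomes stronger as $s$ decreases, and log-concavity is the limiting case $s\to0$.
So log-concavity is false in general; see \S\ref{ss:small} for an example with eleven points.
Nevertheless, it holds in every simply connected region at the places where $p$ is not too steep.

\begin{thm}[see Theorem~\ref{t:trans} for general walks]\label{t:log}
In the setting of Theorem~\ref{t:main}, let $k$ be admissible. Then
$$p(k)^2\,>\,p(k-1)\,p(k+1)$$
in each of the following cases:
\begin{enumerate}
\item[\textup{(i)}] the pair $(\Ga,O)$ is monotone;
\item[\textup{(ii)}] $\bigl|\log p(k+1)-\log p(k)\bigr|<\vartheta_m$, where $\vartheta_m>0$ is given by
$\cosh\vartheta_m=2-\cos\frac{\pi}{m+1}$.
\end{enumerate}
For every $m\ge2$, the constant $\vartheta_m$ cannot be increased.
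\end{thm}

The proofs use the maximum principle in place of injections. We prove~\eqref{eq:main} in
Section~\ref{sec:proof}, both optimality claims in Section~\ref{sec:ex}, and the rest of
Theorem~\ref{t:log} in Section~\ref{sec:gen}. The exponent $\frac12$ is suggested by known facts on
Brownian motion (see~\S\ref{ss:BM}). The difficulty is to get an exact inequality on the lattice
(see~\S\ref{ss:subtle}).

\section{Proof of Theorem~\ref{t:main}}\label{sec:proof}

The plan is to compare the triple $\bigl(p(k-1),p(k),p(k+1)\bigr)$ with explicit triples, called barriers,
which come from the walk in the whole half-plane. We construct a curve of barriers, and check that
every point on this curve satisfies~\eqref{eq:main}.

\subsection{Barriers}
Functions on $\hh$ are extended by zero to the axis $\{x=0\}$. Let
$$Lf(v)\,:=\,4f(v)-\sum_{u\sim v}f(u).$$
For a finite $U\subset\hh$, let $\partial U$ be the set of points of $\hh\smallsetminus U$ adjacent to~$U$.
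We use the maximum principle in the following form:
\begin{equation}\tag{MP}
Lf\ge0\ \text{ on } U\quad\text{and}\quad f\ge0\ \text{ on }\partial U
\qquad\Longrightarrow\qquad f\ge 0\ \text{ on } U.
\end{equation}
Let $4g(v)$ be the expected number of visits to $v$ before time~$T$. Then
$$Lg=\de_O\ \text{ on }\Ga,\qquad g=0\ \text{ outside }\Ga,\qquad p(k)=g(1,k).$$

By translation, we assume that the admissible integer under consideration is $k=0$.
Write $v_i:=(1,i)$ and $\tau(f):=\bigl(f(v_{-1}),f(v_0),f(v_1)\bigr)$.
We say that $f$ \emph{dips} if $\tau(f)$ has strict signs $(+,-,+)$.
A vector $Y=(Y_{-1},Y_0,Y_1)$ with positive entries is a \emph{barrier} if there is no $c>0$ for which
$\tau(g)-cY$ has signs $(+,-,+)$. Taking $c$ slightly less than~$1$, we see that for every barrier~$Y$,
\begin{equation}\label{eq:barrier}
p(-1)\ge Y_{-1}\quad\text{and}\quad p(1)\ge Y_1\qquad\Longrightarrow\qquad p(0)\ge Y_0\,.
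\end{equation}

\begin{lemma}\label{l:cycle}
Suppose that $w$ dips and is positive on a self-avoiding path from $v_{-1}$ to $v_1$ in~$\Ga$.
Let $C$ be the cycle obtained by closing this path through~$v_0$. Then $Lw<0$ at $v_0$ or at some point
enclosed by~$C$. Every enclosed point lies in $\Ga\cap\{x\ge2\}$.
\end{lemma}

\begin{proof}
The last claim holds because $\Ga\subset\hh$ is simply connected. The cycle $C$ passes vertically
through~$v_0$, with its exterior on the left. Hence $(2,0)$ lies on $C$ or is enclosed by it.
Thus the set $D$ consisting of $v_0$ and all enclosed points satisfies
$\partial D\subseteq C\smallsetminus\{v_0\}$, and so $w>0$ on~$\partial D$.
If $Lw\ge0$ on~$D$, then (MP) gives $w(v_0)\ge0$, a contradiction.
\end{proof}

\begin{lemma}\label{l:basic}
Suppose that $h\ge0$ on $\partial\Ga$ and $Lh\ge0$ on~$\Ga$, and let $w=g-h$.
If $U=\{v\in\Ga : w(v)>0\}$ is nonempty, then it is connected and contains~$O$.
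If, in addition, $Lh=0$ at $v_0$ and at all points enclosed by cycles in~$\Ga$, then $w$ does not dip.
\end{lemma}

\begin{proof}
If a component $U'$ of $U$ does not contain~$O$, then $Lw\le0$ on $U'$ and $w\le0$ on~$\partial U'$,
contrary to~(MP). If $w$ dips, then $v_{-1}$ and $v_1$ are therefore joined in~$U$, and
the second claim follows from Lemma~\ref{l:cycle}.
\end{proof}

\subsection{The half-plane}
Relate the variables $\xi\in[0,\pi]$, $\theta\in[0,\theta_*]$ and $z\in(0,1]$ by
$$\cosh\theta\,=\,2-\cos\xi,\qquad z=e^{-\theta},\qquad\text{where }\ \cosh\theta_*=3.$$
Then $\sinh\theta\,d\theta=\sin\xi\,d\xi$, and
\begin{equation}\label{eq:sin}
2\cos\xi\,=\,4-z-z^{-1},\qquad \sin^2\xi\,=\,2\sinh^2(\theta/2)\,(3-\cosh\theta).
\end{equation}
The Green function of $\hh$ with pole $u=(x',y')$ is
$$K_u(x,y)\,=\,\frac1\pi\int_0^\pi \sin(x\xi)\,\sin(x'\xi)\,\frac{z^{|y-y'|}}{\sinh\theta}\,d\xi.$$
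Indeed, $LK_u=\de_u$ by orthogonality of the sines, and $K_u\to0$ at infinity. In particular, $K_u\ge0$.

The probability that the walk in $\hh$ started at $(1,0)$ exits at $(0,n)$, $n\ge0$, is thus
$$P(n)\,:=\,K_{(1,0)}(1,n)\,=\,\frac1\pi\int_0^{\theta_*}z^n\sin\xi\,d\theta.$$
Since $\sin\xi\sim\theta$ as $\theta\to0$, we have $P(n)\sim 1/(\pi n^2)$. We also need the classical values
\begin{equation}\label{eq:values}
P(1)=\frac2\pi-\frac12\,,\qquad P(2)=\frac{10}{3\pi}-1,\qquad\text{so that}\quad \frac{P(2)}{P(1)}<0.45.
\end{equation}
To check them, write $z=\cosh\theta-\sinh\theta$ and $z^2=2z\cosh\theta-1$, and use the substitution
$\cosh\theta=1+2\sin\phi$, $0\le\phi\le\frac\pi2$, for which $\sin\xi\,d\theta=2(1-\sin\phi)\,d\phi$.

For $j\ge1$ and a Laurent polynomial~$F$, let $[F]_j$ be the vector with entries
$$\frac1\pi\int_0^{\theta_*}F(z)\,z^{j-\ell}\,\sin\xi\,d\theta,\qquad \ell=-1,0,1.$$
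Consider the unit square with corners
$$A=(1,j),\qquad B=(1,j+1),\qquad A'=(2,j),\qquad B'=(2,j+1).$$
The formula for $K_u$ and~\eqref{eq:sin} give
\begin{equation}\label{eq:traces}
\begin{aligned}
\tau(K_A)&=[1]_j\,, &\qquad \tau(K_{A'}+K_B)&=[4-z^{-1}]_j\,,\\
\tau(K_B)&=[z]_j\,, &\qquad \tau(K_{B'}+K_A)&=[4z-z^2]_j\,.
\end{aligned}
\end{equation}

\subsection{Poles in the second column}
Lemma~\ref{l:basic} allows $h$ to have poles at $A$ and~$B$, but in general not at $A'$ or~$B'$.
The key step is that these poles can be allowed too, provided that the same vector $\tau(h)$ can be
obtained from each of them.

\begin{lemma}\label{l:bridge}
Let $j\ge1$, and suppose that the functions
$$h_0=\al K_A+\be K_B+\ga\,(K_{A'}+K_B),\qquad h_1=\al' K_A+\be' K_B+\ga'\,(K_{B'}+K_A),$$
with nonnegative coefficients, satisfy $\tau(h_0)=\tau(h_1)$. Then $g-h_0$ does not dip.
\end{lemma}

\begin{proof}
Suppose otherwise. Then $w_t:=g-(1-t)h_0-th_1$ dips for all $t\in[0,1]$. By Lemma~\ref{l:basic},
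the set $U_t:=\{v\in\Ga:w_t(v)>0\}$ is connected and contains $O$, $v_{-1}$ and~$v_1$.

\smallskip\noindent
(1) \emph{Every path from $v_{-1}$ to $v_1$ in $U_t$ uses the edge~$AB$.}
We may assume that the path is self-avoiding. Within $\Ga$, the function $Lw_t$ can be negative only at
$A$, $B$, $A'$ and~$B'$. By Lemma~\ref{l:cycle}, the corresponding cycle $C$ encloses $A'$ or~$B'$.
Suppose that it encloses~$A'$. The neighbor $A$ of $A'$ is not enclosed, so it lies on~$C$.
Neither $A'$ nor $(0,j)$ lies on~$C$, so $C$ passes vertically through $A$ and contains~$AB$.
The case of $B'$ is the same. Since $AB$ is not incident to~$v_0$, it belongs to the path.

\smallskip\noindent
(2) By~(1), deleting the edge $AB$ splits the graph $U_t$ into exactly two components,
$\mathcal A_t\ni A$ and $\mathcal B_t\ni B$. A path in $U_t$ stays in $U_{t'}$ for $t'$ close to~$t$.
Hence the sets $\{t: O\in\mathcal A_t\}$ and $\{t: O\in\mathcal B_t\}$ are open in $[0,1]$.
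They partition $[0,1]$, so one of them is empty.

\smallskip\noindent
(3) \emph{We have $O\in\mathcal B_0$.} Let $\widetilde w:=w_0-\ga\de_A$.
Since $L\de_A=4\de_A-\de_{A'}-\de_B-\de_{v_{j-1}}$ on~$\hh$, we get
$$L\widetilde w\,=\,\de_O+\ga\,\de_{v_{j-1}}-(\al+4\ga)\,\de_A-\be\,\de_B\qquad\text{on }\Ga.$$
This is nonnegative at $v_0$ and on $\Ga\cap\{x\ge2\}$. If $\widetilde w(A)>0$, then $\widetilde w$ dips
and is positive on~$U_0$, contrary to Lemma~\ref{l:cycle}. Thus $\widetilde w(A)\le0$.
All other points of $\partial\mathcal B_0$ lie outside~$U_0$, so $\widetilde w\le0$ on~$\partial\mathcal B_0$.
Next, $v_{j-1}\notin\mathcal B_0$, because $v_{j-1}$ is joined to $A$ by an edge other than~$AB$.
If also $O\notin\mathcal B_0$, then $L\widetilde w\le0$ on~$\mathcal B_0$, and (MP) gives
$w_0(B)=\widetilde w(B)\le0$. This is false, which proves the claim.

\smallskip\noindent
(4) \emph{We have $O\in\mathcal A_1$.} Indeed,
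$$L(w_1-\ga'\de_B)\,=\,\de_O+\ga'\,\de_{v_{j+2}}-\al'\,\de_A-(\be'+4\ga')\,\de_B\qquad\text{on }\Ga,$$
and the argument in~(3) applies with $A$ and $B$ exchanged.

\smallskip
Together, (3) and (4) contradict~(2).
\end{proof}

\begin{lemma}\label{l:W}
Let $W:=1+4z-z^2$. If $F$ is a convex combination of $\,1$, $z$ and~$W$, then $[F]_j$ is a barrier
for every $j\ge1$.
\end{lemma}

\begin{proof}
The entries of $[F]_j$ are positive, since $F>0$ on $(0,1]$. By Lemma~\ref{l:bridge} and~\eqref{eq:traces},
it suffices to write $[W]_j$ as a nonnegative combination of $[1]_j$, $[z]_j$, $[4z-z^2]_j$, and also
as a nonnegative combination of $[1]_j$, $[z]_j$, $[4-z^{-1}]_j$. The first is the definition of~$W$.

For the second, view $z^{j-2}\sin\xi\,d\theta$ as a positive measure on the interval $e^{-\theta_*}\le z\le1$.
Let $Q=z^3-e_1z^2+e_2z-e_3$ be its monic orthogonal polynomial of degree three.
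Orthogonality to $1$, $z$ and $z^2$ says that $[Q/z]_j=0$. Adding $Q/z$ to $W$, we obtain
$$[W]_j\,=\,(1+e_2-4e_3)\,[1]_j\,+\,(4-e_1)\,[z]_j\,+\,e_3\,[4-z^{-1}]_j\,.$$
The zeros of an orthogonal polynomial are real and lie inside the interval of
orthogonality~\cite[Thm~3.3.1]{Sze}. So $e_1,e_2,e_3$ are the elementary symmetric functions of three
numbers in $(0,1)$. Therefore $e_1<3$, $0<e_3<1$ and $e_2>3e_3$, and all three coefficients are positive.
\end{proof}

\subsection{Concavity of the barriers}
The next lemma is a form of a classical moment inequality, cf.~\cite{KPB}. We include the short proof.

\begin{lemma}\label{l:moment}
Let $\psi$ be positive, bounded and log-concave on $(0,\theta_*)$, and let
$M(s):=\int_0^{\theta_*}\theta\,\psi(\theta)\,e^{s\theta}\,d\theta$.
Then $M^{-1/2}$ is strictly convex on~$\mathbb R$.
\end{lemma}

\begin{proof}
We need $2MM''<3(M')^2$. Since $\psi(\theta)e^{s\theta}$ is log-concave, we may assume that $s=0$.
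Extend $\psi$ by zero, and let $I_n(f):=\int_0^\infty\theta^nf(\theta)\,d\theta$. Choose $E(\theta)=ce^{-\rho\theta}$,
with $c,\rho>0$, so that $I_1(E)=I_1(\psi)$ and $I_2(E)=I_2(\psi)$. By log-concavity, the nonempty set
$\{\psi>E\}$ is an interval. Denote its endpoints by $\theta_1,\theta_2$. Then
$$I_3(\psi)-I_3(E)\,=\,\int_0^\infty\theta\,(\theta-\theta_1)(\theta-\theta_2)\,(\psi-E)\,d\theta\,<\,0,$$
as the integrand is nonpositive, and is negative for $\theta>\theta_*$.
It remains to note that $2I_1(E)I_3(E)=3I_2(E)^2$.
\end{proof}

\begin{lemma}\label{l:curve}
Let $F$ be a convex combination of $\,1$ and~$W$, or of $\,W$ and~$z$. Then for all $j\ge1$, the vector
$Y=[F]_j$ satisfies $2Y_0^{-1/2}<Y_{-1}^{-1/2}+Y_1^{-1/2}$.
\end{lemma}

\begin{proof}
We have $Y_\ell=M(\ell)$ for $\psi=F(z)\,z^j\sin\xi/(\pi\theta)$, so it suffices to prove that $\psi$ is
log-concave in~$\theta$. Below, primes denote derivatives in~$\theta$. The product formula for $\sinh$ gives
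$$\Bigl(\log\frac{\sinh(\theta/2)}{\theta}\Bigr)''\,=\,\sum_{n\ge1}\Bigl(\log\Bigl(1+\frac{\theta^2}{4\pi^2n^2}\Bigr)\Bigr)''
\,\le\,\sum_{n\ge1}\frac1{2\pi^2n^2}\,=\,\frac1{12}\,.$$
By~\eqref{eq:sin}, it follows that
\begin{equation}\label{eq:first}
\Bigl(\log\frac{\sin\xi}{\theta}\Bigr)''\,\le\,\frac1{12}-R,\qquad\text{where}\quad
R:=\frac{3\cosh\theta-1}{2\,(3-\cosh\theta)^2}\,.
\end{equation}
The function $R$ increases with~$\theta$. It equals $\frac14$ at $z=1$, and $\frac{22}{49}$ at $z=\frac12$.

Up to a positive constant and a power of~$z$, the function $F$ equals either $1$ or $\kappa+\vp$, where
$\kappa>0$ is a constant, and $\vp=4z-z^2$ or $\vp=z^{-1}-z$. Completing the square,
$$\bigl(\log(\kappa+\vp)\bigr)''\,=\,\frac{\vp''}{\kappa+\vp}-\Bigl(\frac{\vp'}{\kappa+\vp}\Bigr)^2
\,\le\,\Bigl(\frac{\vp''}{2\vp'}\Bigr)^2.$$
For our two choices of~$\vp$, the quantity $|\vp''/(2\vp')|$ equals $\frac{1-z}{2-z}$ and
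$\frac{1-z^2}{2(1+z^2)}$, respectively. Both are at most $\frac12$ on $(0,1]$, and at most $\frac13$ on $[\frac12,1]$.
Together with~\eqref{eq:first}, this gives
$$(\log\psi)''\le\tfrac1{12}-\tfrac14+\tfrac19<0\quad\text{for } z\ge\tfrac12\,,\qquad
(\log\psi)''\le\tfrac1{12}-\tfrac{22}{49}+\tfrac14<0\quad\text{for } z\le\tfrac12\,,$$
as desired.
\end{proof}

\begin{proof}[Proof of inequality~\eqref{eq:main}]
By reflection, we may assume that $p(1)\ge p(-1)$. There are three cases.

\smallskip\noindent
(1) \emph{Suppose $p(1)=p(-1)$.} The function $h:=p(1)\bigl(x+\ve(x^3-3xy^2)\bigr)$ vanishes on the axis,
satisfies $Lh=0$, and is positive on $\partial\Ga$ for small $\ve>0$. We have
$\tau(h)=p(1)\,(1-2\ve,\,1+\ve,\,1-2\ve)$. By Lemma~\ref{l:basic}, $g-h$ does not dip.
Hence $p(0)>p(\pm1)$, which implies~\eqref{eq:main}.

\smallskip\noindent
(2) \emph{Suppose $1<p(1)/p(-1)\le P(0)/P(2)$.} Since $[z]_j=[1]_{j+1}$, Lemmas~\ref{l:W} and~\ref{l:curve}
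apply to every point $Y$ of the polygonal curve
$$[1]_1\ \to\ [W]_1\ \to\ [1]_2\ \to\ [W]_2\ \to\ [1]_3\ \to\ \cdots$$
Along this curve, the ratio $Y_1/Y_{-1}$ is continuous. At $[1]_j$ it equals $P(j-1)/P(j+1)$, which tends to~$1$.
So after scaling a suitable point of the curve, we get a barrier $Y$ with $Y_{\pm1}=p(\pm1)$.
By~\eqref{eq:barrier} and Lemma~\ref{l:curve},
$$2p(0)^{-1/2}\,\le\,2Y_0^{-1/2}\,<\,p(-1)^{-1/2}+p(1)^{-1/2}.$$

\smallskip\noindent
(3) \emph{Suppose $p(1)/p(-1)>P(0)/P(2)$.} Let $Y$ be the multiple of $[1]_1=\bigl(P(2),P(1),P(0)\bigr)$
with $Y_{-1}=p(-1)$. Then $Y_1<p(1)$, so \eqref{eq:barrier} and~\eqref{eq:values} give
$r:=p(-1)/p(0)<0.45$. Also, $Lg(v_0)\ge0$ gives $p(1)/p(0)\le4-r$.
The function $r^{-1/2}+(4-r)^{-1/2}$ decreases on $(0,2)$, and therefore
$$\sqrt{\frac{p(0)}{p(-1)}}+\sqrt{\frac{p(0)}{p(1)}}\;>\;\frac1{\sqrt{0.45}}+\frac1{\sqrt{3.55}}\;>\;1.49+0.53\;>\;2.$$
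This completes the proof.
\end{proof}

\section{Examples and subtleties}\label{sec:ex}

\subsection{A small counterexample}\label{ss:small}
Let $\Ga$ be the rectangle $[1,2]\times[-2,3]$ with the point $(2,0)$ removed, and let $O=(2,-2)$.
On the block $[1,2]\times[1,3]$, the function $g$ is determined by $Lg=0$ and the value $g(1,0)$.
Up to a positive factor, it is given by the table
$$\begin{array}{c|cccc}
 & y=0 & y=1 & y=2 & y=3\\ \hline
x=1 & 2415 & 712 & 225 & 68\\
x=2 & 0 & 208 & 120 & 47
\end{array}$$
Since $712^2=506944<543375=2415\cdot225$, we have $p(1)^2<p(0)\,p(2)$. This is a counterexample of the kind
requested in~\cite[\S4.5]{CPP}. The same table applies to the region $\Ga\cap\{y\ge0\}$, whose columns
are intervals, with $O=(1,0)$. So neither condition in the definition of a monotone pair can be
omitted from Theorem~\ref{t:log}(i).

Simple connectivity is also needed in Theorem~\ref{t:main}. For the square $[1,3]\times[-1,1]$ without its
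center, and $O=(3,0)$, we have $p(\pm1)=2p(0)$.

\subsection{The exponent is optimal}
For $N\ge5$, let $\Ga_N$ be the rectangle $[1,N]\times[-N,N]$ with the wall
$$\bigl(\{3\}\times[-N+2,-1]\bigr)\,\cup\,\bigl([3,N]\times\{-N+2\}\bigr)$$
removed, and let $O=(N,-N)$. The wall is attached to the complement of the rectangle, so $\Ga_N$ is
simply connected. To exit at $(0,k)$ with $k\ge0$, the walk has to follow a corridor and visit the
set $S=\{(1,0),(2,0)\}$. For $k\ge 0$, let $q_N(k)$ be $p(k)$ divided by the probability of such a visit.
Let $q$ be a subsequential pointwise limit of~$q_N$. Then $\sum_{k\ge0} q(k)\le1$.

From $S$, the walk can go to $(4,0)$ in at most three steps, then first hit the line $\{x=3\}$ at $(3,k)$,
and then make three steps to the left. Letting $N\to\infty$, we get
\begin{equation}\label{eq:lower}
q(k)\,\ge\,4^{-6}P(k)\,\sim\,\frac{4^{-6}}{\pi k^2}\,.
\end{equation}
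Suppose that $p^{-s}$ is convex for all regions~$\Ga_N$. Then $q^{-s}$ is convex on $\{k\ge0\}$.
It tends to infinity, so it grows at least linearly, and $q(k)=O(k^{-1/s})$.
By~\eqref{eq:lower}, we must have $s\ge\frac12$. This finishes the proof of Theorem~\ref{t:main}. \qed

\subsection{The range of slopes is optimal}\label{ss:strip}
For the infinite strip $\{1\le x\le m\}$ and $O=(1,0)$, separation of variables gives
$$p(k)\,=\,\frac1{m+1}\sum_{n=1}^m\frac{\sin^2\xi_n}{\sinh\theta_n}\,e^{-\theta_n|k|},\qquad\text{where}\quad
\xi_n=\frac{\pi n}{m+1}\,,\quad \cosh\theta_n=2-\cos\xi_n\,.$$
Let $m\ge2$. The Cauchy--Schwarz inequality gives $p(k)^2<p(k-1)\,p(k+1)$ for all $k\ge1$, while
$p(k+1)/p(k)\to e^{-\theta_1}=e^{-\vartheta_m}$ as $k\to\infty$. Approximating the strip by tall rectangles,
we see that $\vartheta_m$ in Theorem~\ref{t:log} cannot be increased. \qed

\subsection{Why the second column is needed}\label{ss:subtle}
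The segment from $[1]_j$ to $[1]_{j+1}$ consists of barriers by Lemma~\ref{l:basic} alone, so it is
tempting to skip Lemmas~\ref{l:bridge} and~\ref{l:W}. However, $\sin\xi=\theta-\theta^3/12+\ldots$ gives
the expansions
$$\pi P(n)=\frac1{n^2}-\frac1{2n^4}+\ldots,\qquad
\frac\pi2\bigl(P(n)+P(n+1)\bigr)=\frac1{u^2}+\frac1{4u^4}+\ldots,\qquad u=n+\tfrac12\,.$$
The inverse square roots are $n+\frac1{4n}+\ldots$ and $u-\frac1{8u}+\ldots$\,, and the second one is concave.
So for large~$j$, the midpoint of this segment violates~\eqref{eq:main}. The detour through $[W]_j$
avoids these points.

\section{Generalizations and applications}\label{sec:gen}

\subsection{General transition probabilities}
As in~\cite[\S4.1]{CPP}, consider a \emph{$y$-invariant} walk. From $(x,y)$, it moves to $(x\pm1,y)$ with
probability $\pi_\pm(x)$, and to $(x,y\pm1)$ with probability $\om_\pm(x)$. We assume that these four numbers
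are positive and have sum at most~$1$. With the remaining probability the walk is killed.

For $\la>0$, let $J(\la)$ be the tridiagonal $m\times m$ matrix with entries
$$J_{x,x}=\om_+(x)\,\la^{-1}+\om_-(x)\,\la,\qquad J_{x,x-1}=\pi_+(x-1),\qquad J_{x,x+1}=\pi_-(x+1).$$
Let $\Lambda$ be the set of $\la>0$ for which $J(\la)$ has spectral radius less than~$1$.
We have $1\in\Lambda$, since $J(1)$ is the transposed transition matrix of the $x$-coordinate killed
outside $[1,m]$. For the simple random walk, the spectral radius is
$\frac14(\la+\la^{-1})+\frac12\cos\frac\pi{m+1}$, so $\Lambda=(e^{-\vartheta_m},e^{\vartheta_m})$.
The next result and \S\ref{ss:strip} therefore imply Theorem~\ref{t:log}.

\begin{thm}\label{t:trans}
Let $\Ga$ be a simply connected region of width~$m$, let $\{X_t\}$ be a $y$-invariant walk as above started
at $O\in\Ga$, and let $k$ be admissible. Then $p(k)^2>p(k-1)\,p(k+1)$ in each of the following cases:
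\begin{enumerate}
\item[\textup{(i)}] the pair $(\Ga,O)$ is monotone;
\item[\textup{(ii)}] the closed interval between $p(k)/p(k-1)$ and $p(k+1)/p(k)$ meets~$\Lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
Now let $g(v)$ be the expected number of visits to $v$ before time~$T$, and let
$$Lf(v)\,:=\,f(v)-\sum_{u\in\hh}f(u)\,\Pb[u\to v].$$
Then $Lg=\de_O$ and $g>0$ on~$\Ga$, and $p(k)=\pi_-(1)\,g(v_k)$. The walk cannot stay in a finite set forever,
so the restriction of $L$ to such a set has a nonnegative inverse. Thus (MP) holds, and so do
Lemmas~\ref{l:cycle} and~\ref{l:basic}, whose proofs use no other property of~$L$.

Assume that $k=0$ and $p(0)^2\le p(-1)\,p(1)$. Choose $\la$ with $p(0)/p(-1)\le\la\le p(1)/p(0)$,
taking $\la\in\Lambda$ in case~(ii).

\smallskip\noindent
\emph{Case} (ii). Define $f$ on $\{1,\ldots,m\}$ by
$f:=(I-J(\la))^{-1}\bigl(0,\ldots,0,\pi_-(m+1)\bigr)^{\mathsf T}$, and let $f(m+1):=1$.
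All these values are positive, since $J(\la)$ is irreducible and $\la\in\Lambda$.
The function $h(x,y):=cf(x)\la^y$ satisfies $Lh=0$ in columns $1,\ldots,m$.
Choose $c>0$ so that $h(v_0)=g(v_0)$. Then $h(v_{\pm1})\le g(v_{\pm1})$, and $h>0$ on~$\partial\Ga$.

The equation $L\vp=0$ can be solved column by column, with arbitrary values in the first column.
Take a solution with $\tau(\vp)=(-1,1,-1)$. For small $\ve>0$, the function $h+\ve\vp$ is positive on
$\partial\Ga$, and $g-(h+\ve\vp)$ dips. This contradicts Lemma~\ref{l:basic}.

\smallskip\noindent
\emph{Case} (i). Let $\{x\}\times[a_x,b_x]$ be the columns of~$\Ga$. Let $\Ga'$ and $O'$ be $\Ga$ and $O$
shifted up by one, and define
$$w(x,y)\,:=\,g(x,y)-\la\,g(x,y-1).$$
On $\Ga\cap\Ga'$ we have $Lw=\de_O-\la\de_{O'}$. Outside $\Ga\cap\Ga'$, the function $w$ is positive at the
\emph{floor points} $(x,a_x)$, negative at the \emph{ceiling points} $(x,b_x+1)$, and zero elsewhere.
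Also, $w(v_0)\le0\le w(v_1)$. Let $i>a_1$ be minimal with $w(v_i)\le0$, and let $j\le b_1$ be maximal with
$w(v_j)\ge0$. Then $i\le0<j$, and $v_i,v_j\in\Ga\cap\Ga'$.

We claim that there is a path from $v_i$ to a ceiling point or to~$O'$, with $w<0$ at all vertices after
the first. This is trivial if $v_i=O'$. Otherwise $Lw(v_i)\ge0\ge w(v_i)$ and $w(v_{i-1})>0$,
so $w<0$ at some neighbor of~$v_i$. The component of $\{w<0\}$ containing this neighbor must contain
a ceiling point or~$O'$, as otherwise $Lw\ge0$ on it, contrary to~(MP). This proves the claim.
In the same way, there is a path from $v_j$ to a floor point or to~$O$, with $w>0$ at all vertices after
the first. The two paths lie in $\Ga\cup\Ga'$, and the signs of $w$ show that they are disjoint.

Continue the first path straight up to infinity, after one step to the right if it ends at~$O'$.
Continue the second path straight down, after one step to the right if it ends at~$O$.
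Since $(\Ga,O)$ is monotone, the added vertices lie outside $\Ga\cup\Ga'$, and the paths remain disjoint.
But $v_i$ is below~$v_j$, so a path in $\hh$ from $v_i$ to the top has to meet a path in $\hh$ from $v_j$ to the bottom.
This contradiction completes the proof.
\end{proof}

\begin{cor}\label{c:uni}
For every simply connected region, every starting point and every $y$-invariant walk,
the sequence $\{p(k)\}$ is unimodal on each interval contained in $\{k:(1,k)\in\Ga\}$.
\end{cor}

\begin{proof}
Since $1\in\Lambda$, case~(ii) excludes $p(k-1)\ge p(k)\le p(k+1)$.
\end{proof}

Unimodality and the non-strict form of case~(i) extend to walks with some zero transition probabilities.
Indeed, after all transition probabilities are multiplied by $t<1$, the exit probabilities depend on them
continuously, and we can then let $t\uparrow1$. So Theorem~\ref{t:trans} also contains the general
theorem in~\cite[\S4.1]{CPP}.

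\begin{ex}
In Corollary~\ref{c:uni}, unimodality cannot be replaced by convexity of $p^{-s}$ for any $s>0$.
Take $\Ga=[1,2]\times[0,2]$, $O=(1,0)$, $\pi_\pm(1)=\frac12$, $\pi_-(2)=\ve$ and $\om_+(2)=1-\ve$.
As $\ve\to0$, we have $p(0)\to\frac12$ and $p(1)\sim p(2)\sim\frac\ve4$.
Thus $2p(1)^{-s}>p(0)^{-s}+p(2)^{-s}$ for small~$\ve$. This persists under a small perturbation which
makes all transition probabilities positive.
\end{ex}

\subsection{The size of the gap}
Fix a $y$-invariant walk and $m\ge2$. Let $q(k)$ be its exit probabilities in the infinite strip
$\{1\le x\le m\}$, with starting point $(m,0)$. Extend $q$ to real arguments by linear interpolation.
At a given slope, no region of width $m$ is less log-concave than this strip.

\begin{prop}
In the setting of Theorem~\ref{t:trans}, let $m\ge2$, and suppose that $p(k+1)/p(k-1)=q(t+1)/q(t-1)$
for some real~$t$. Then
$$\frac{p(k)^2}{p(k-1)\,p(k+1)}\;\ge\;\frac{q(t)^2}{q(t-1)\,q(t+1)}\,.$$
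\end{prop}

\begin{proof}
Let $k=0$. There is a nonnegative combination $h$ of two vertical shifts of the Green function of the strip,
such that $\tau(h)=\bigl(q(t-1),q(t),q(t+1)\bigr)$. Its poles lie in column~$m$, so they differ from $v_0$
and are not enclosed by cycles in~$\Ga$. By Lemma~\ref{l:basic}, $\tau(h)$ is a barrier.
Now scale it and apply~\eqref{eq:barrier}.
\end{proof}

\subsection{Infinite regions and tails}
For the simple random walk, the non-strict form of~\eqref{eq:main} holds in infinite simply connected
sets $\Ga\subseteq\hh$ as well. To see this, apply Theorem~\ref{t:main} to the component of $O$ in
$\Ga\cap[-N,N]^2$, and let $N\to\infty$. In all these regions, we get a bound of Cauchy type.

\begin{cor}
Let $k<\ell$, and suppose that $(1,i)\in\Ga$ for all $k\le i\le\ell$. Then the simple random walk satisfies
$p(k)\,p(\ell)\le(\ell-k)^{-2}$.
\end{cor}

\begin{proof}
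Let $u$ be the affine function which agrees with $p^{-1/2}$ at $k$ and~$\ell$. By convexity, $p\ge u^{-2}$ on
$[k,\ell]$. Therefore
$$1\,\ge\,\sum_{i=k}^{\ell-1}\frac{p(i)+p(i+1)}2\,\ge\,\sum_{i=k}^{\ell-1}\frac1{u(i)\,u(i+1)}
\,=\,\frac{\ell-k}{u(k)\,u(\ell)}\,=\,(\ell-k)\sqrt{p(k)\,p(\ell)}\,,$$
as claimed.
\end{proof}

\section{Final remarks}\label{sec:finrem}

\subsection{}
The closest earlier work is~\cite{CPP}. The proof there is an injection which shifts one path vertically
and then applies Fomin's switching of loop-erased walks~\cite{Fom}. Our proof of Theorem~\ref{t:trans}(i)
borrows the vertical shift. Combining the maximum principle with planarity to control sign changes
is an old idea. It appears in the theory of Tutte embeddings~\cite{Tut} and of circular planar
networks~\cite{CIM}. Formulas for the Green functions of the half-plane and the strip go back to
McCrea and Whipple~\cite{MW}.

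\subsection{}
When the region is the whole half-plane, generating functions give finer information.
Wszo{\l}a~\cite{W1,W2} proved that the exit distributions of $y$-invariant walks are then \emph{bell-shaped},
and characterized them for diagonal walks. See Kwa\'snicki~\cite{Kwa} for diffusions.
In particular, the analogue of Corollary~\ref{c:uni} for the half-plane is known. These methods rely on the
translation invariance of the region. For a different convexity property of harmonic measure, on
subsets of a line or a circle, see~\cite{BDT}.

\subsection{}\label{ss:BM}
The Brownian analogue of~\eqref{eq:main} is essentially known, and it motivated this paper. For a starting
point on the boundary, the exit density $p$ is proportional to $\Phi'$, for a suitable conformal map
$\Phi$ onto a half-plane. We then have $(p^{-1/2})''=-\frac12(S\Phi)\,p^{-1/2}$, where $S$ is the
\emph{Schwarzian derivative} along the wall. The quantity $-S\Phi$ is nonnegative, being proportional to the
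mass of Brownian bubbles which leave the region~\cite{LSW}. This argument says nothing about three
consecutive lattice points, where discrete corrections can have either sign, as in~\S\ref{ss:subtle}.

\subsection{}
We have found the optimal exponent for the simple random walk, and shown that no exponent works
for all $y$-invariant walks. Walks with constant but unequal transition probabilities lie between these two
cases. For them Theorem~\ref{t:trans} applies, but we do not know the optimal exponent.

\end{document}
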